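\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ltt}{\lesssim}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\sG}{\mathsf G}
\newcommand{\sff}{\mathsf f}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A non-iterative partitioned method of arbitrary order for the nonlinear interaction between a fluid and a thick structure}
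\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct and analyze non-iterative partitioned methods of every order in time for an incompressible fluid coupled to a thick elastic structure. The problem is treated in its nonlinear form. The fluid obeys the Navier--Stokes equations in an unknown moving domain in two or three dimensions, and the structure is linearly elastic or hyperelastic. A time step consists of a mesh update, one linear fluid solve, and two linear structure solves with a common matrix. There is no combination parameter to tune. We prove stability at every density ratio for time steps $\tau$ below a threshold that does not depend on the mesh size $h$. For smooth solutions, the method with $k$ Radau stages and finite elements of degree $r$ converges with order $\mathcal O(\tau^k+h^r)$ in the energy norm. On smooth domains this holds with no relation between $\tau$ and $h$, provided $k,r\ge2$ for a linearly elastic structure and $k,r\ge3$ for a hyperelastic one.
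\end{abstract}

\section{Introduction}

Blood flow in arteries and the motion of soft bodies in liquids are typical examples of fluid-structure interaction (FSI). In such problems the fluid deforms the structure, and the structure determines the domain occupied by the fluid. The geometry is therefore one of the unknowns.

Monolithic methods advance the fluid and the structure in a single algebraic system. Partitioned methods call two separate solvers, and they are called non-iterative, or loosely coupled, when the number of calls per time step is small and fixed. The classical loosely coupled scheme passes the velocity to the fluid and the traction to the structure. It is unstable when the two densities are comparable, because of the added mass effect~\cite{CGN}. Sub-iterations restore stability, and Robin transmission conditions accelerate them~\cite{BNV}.

For thick structures, whose dimension equals that of the fluid, stable loose coupling has come at the cost of accuracy. The scheme of~\cite{FMV} transfers the inertia of the interface nodes to the fluid, and its splitting error depends on $h$. Seboldt and Buka\v c~\cite{SB} and Burman, Durst, Fern\'andez and Guzm\'an~\cite{BDG,BDFG} introduced unconditionally stable Robin--Robin schemes and proved order $\tau^{1/2}$ for the linearized problem. Two questions are left open in~\cite{SB}: how to reach higher order, and how to choose the Robin parameter. The rate was later improved to first order up to a logarithm~\cite{BDFGR}, and recently to first order~\cite{GR,HWYZ}. All these error estimates concern the Stokes equations and linear elasticity on fixed domains.

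Less is known beyond first order. The second-order scheme of~\cite{BST} requires sub-iterations. The added-mass partitioned algorithms of~\cite{BHS,SBHS} are second-order accurate in computations, and their stability is analyzed on model problems. High-order partitioned Runge--Kutta solvers are proposed in~\cite{HPZ}. Second-order convergence of a corrected Robin--Robin scheme is studied in~\cite{BDFGL} for two parabolic equations, and second-order splittings for poroelastic structures are considered in~\cite{WLC,HWYZZ}.

When the interface of a thick structure moves with the solution, error estimates are recent even for monolithic methods. Fern\'andez, Li and Olshanskii~\cite{FLO} analyzed a cut finite element method that is continuous in time. Li, Rao and Sun~\cite{LRS} proved the rate $\mathcal O(\tau+h^r)$ for a fully discrete arbitrary Lagrangian-Eulerian (ALE) method under the condition $\tau=o(h^{d/2})$. Both works assume linear elasticity.

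In this work, we prove that loose coupling can attain any order in time for the nonlinear, moving domain problem. The main result is Theorem~\ref{main}. It gives the error bound $\mathcal O(\tau^k+h^r)$ for a fully discrete scheme, on any time interval on which the solution is smooth. It allows large deformations, hyperelastic materials and any ratio of densities, and on smooth domains it requires no relation between $\tau$ and $h$. To our knowledge, no error estimate of order higher than one in time was previously available for this problem, for either partitioned or monolithic methods.

The method reverses the classical exchange. The structure receives an extrapolated interface velocity, the fluid receives the resulting traction, and the structure is solved once more with the new fluid velocity. Because of the second structure solve, the splitting error is the response of the structure \emph{during a single step} to the extrapolation error. This response is confined, in the sense of energy, to a layer of width $\tau$, and it is essentially bounded in $L^2$ on the interface. The viscosity controls half a derivative more. The splitting error is thus of lower order, whatever the order of the extrapolation.

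Several ingredients come from earlier work. The reversed exchange appears as the anti-traditional scheme in~\cite{BHS}, and Robin--Dirichlet sub-iterations appear in~\cite{BNV}. In the existence theory the same exchange is combined with hidden trace regularity~\cite{RV}, which we do not need. The interface inertia term that we use when $\tau\le h$ is modeled on~\cite{FMV}. The use of elliptic regularity to remove a mesh condition is inspired by the error splitting of Li and Sun~\cite{LS}.

Section~2 describes the FSI problem and Section~3 the method. Stability is proved in Section~4 and convergence in Section~5. Section~6 summarizes the results and their limitations.

\section{Mathematical model}

\subsection{Computational domains and mappings}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain. A closed interface $\Gamma$, which does not meet $\partial\Omega$, divides it into two Lipschitz domains $\Omega_F$ and $\Omega_S$. These are the reference domains of the fluid and the structure. The setting includes an immersed elastic body and a fluid enclosed by a thick wall. We write $\partial\Omega=\Gamma_D\cup\Gamma_N$, where either part may be empty.

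Let $\eta$ be the displacement of the structure. The displacement $\omega$ of the fluid domain is the harmonic function in $\Omega_F$ that equals $\eta$ on $\Gamma$ and vanishes on $\partial\Omega_F\setminus\Gamma$. The ALE mapping is $\mathcal A=\mathrm{id}+\omega$, and
\[
F=I+\nabla\omega,\qquad J=\det F,\qquad \cof F=JF^{-T},\qquad w=\partial_t\omega .
\]
All fields are written on the reference domains.

\subsection{Fluid sub-problem}

The velocity $v$ and the pressure $p$ satisfy the Navier--Stokes equations in ALE form,
\[
\rho_FJ\big(\partial_tv+\nabla v\,F^{-1}(v-w)\big)-\nabla\cdot P_F(F;v,p)=f_F,\qquad \cof F:\nabla v=0\qquad\text{in }\Omega_F,
\]
where $P_F(F;v,p)=\big(-pI+2\mu_F\sym(\nabla v\,F^{-1})\big)\cof F$. The density $\rho_F$ and the viscosity $\mu_F$ are positive constants.

\subsection{Structure sub-problem}

The displacement $\eta$ and the velocity $\xi$ satisfy
\[
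\partial_t\eta=\xi,\qquad \rho_S\partial_t\xi-\nabla\cdot W'(\nabla\eta)=f_S\qquad\text{in }\Omega_S .
\]
Here $\rho_S>0$, and the stored energy $W$ is a smooth function on an open set of matrices. We set $\nu=0$ if $W$ is a quadratic form, and $\nu=1$ otherwise. The linear model of~\cite{SB} is $W(G)=\mu_S|\sym G|^2+\frac{\lambda_S}2(\operatorname{tr}G)^2$.

\subsection{The coupled FSI problem and its weak formulation}

The coupling conditions are $v=\xi$ and $P_Fn=W'(\nabla\eta)n$ on $\Gamma$. Hence the function $u$ that equals $v$ in $\Omega_F$ and $\xi$ in $\Omega_S$ is continuous across $\Gamma$. Velocity and displacement vanish on $\Gamma_D$. On $\Gamma_N$ the traction is prescribed, and we include it in the given functionals $f_F$ and $f_S$.

Let $V=\{\varphi\in H^1(\Omega)^d:\varphi=0\text{ on }\Gamma_D\}$, and let $V^S$ be its restriction to $\Omega_S$. Subscripts $F$, $S$ and $\Gamma$ indicate the domain of an $L^2$ product or a norm. For instance, $\|\cdot\|_{s,F}$ is the norm of $H^s(\Omega_F)$. Let $\varrho=\rho_FJ$ in $\Omega_F$ and $\varrho=\rho_S$ in $\Omega_S$, let $y=u-w$ in $\Omega_F$, and define
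\begin{gather*}
a_F(\omega;v,\varphi)=(P_F(F;v,0),\nabla\varphi)_F,\qquad b_F(\omega;\varphi,q)=(q,\cof F:\nabla\varphi)_F,\\
c_F(\omega,y;v,\varphi)=\rho_F(\nabla v\,(\cof F)^Ty,\varphi)_F .
\end{gather*}
With $f=f_F+f_S$, the weak formulation is
\begin{equation}\label{weak}
(\varrho\,\partial_tu,\varphi)+c_F(\omega,y;u,\varphi)+a_F(\omega;u,\varphi)-b_F(\omega;\varphi,p)+(W'(\nabla\eta),\nabla\varphi)_S=\langle f,\varphi\rangle
\end{equation}
for all $\varphi\in V$, together with $b_F(\omega;u,q)=0$ for all $q\in L^2(\Omega_F)$ and $\partial_t\eta=u$ in $\Omega_S$.

\section{Numerical method}

\subsection{Discretization in space and time}

We use a quasi-uniform triangulation of size $h\le1$ that fits $\Omega_F$ and $\Omega_S$ exactly, with curved elements as in~\cite{Be} where necessary. Let $V_h\subset V$ be the Lagrange space of degree $r\ge2$, with restrictions $V_h^F$ and $V_h^S$. Let $V_{h,0}^S$ consist of the functions in $V_h^S$ that vanish on $\Gamma$. The pressure space $Q_h$ is the Lagrange space of degree $r-1$ on $\Omega_F$.

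We write $a\ltt b$ if $a\le Cb$ with $C$ independent of $\tau$, $h$ and the step number. As usual for Taylor--Hood elements~\cite{BBF}, we assume that
\begin{equation}\label{infsup}
\|q\|_{0,F}\ltt\sup_{\varphi\in V_h^F}\frac{(q,\nabla\cdot\varphi)_F}{\|\varphi\|_{1,F}}\qquad\text{for all }q\in Q_h .
\end{equation}
Constant pressures are allowed because $\varphi$ is free on $\Gamma$. We use the standard properties of the nodal interpolant $I_h$, inverse inequalities, and the Scott--Zhang operator~\cite{Be,BS}. We also use the superapproximation estimate $\|\psi\varphi-I_h(\psi\varphi)\|_1\le C(\psi)h\|\varphi\|_1$ for smooth $\psi$ and discrete $\varphi$.

For a finite element function $\zeta$ on either side of $\Gamma$, let $\cH_h\zeta\in V_h^F$ be the discrete harmonic function that equals $\zeta$ on $\Gamma$ and vanishes on $\partial\Omega_F\setminus\Gamma$. Then $\|\cH_h\zeta\|_{1,F}\ltt\|\zeta\|_{1/2,\Gamma}$.

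Let $\tau=T/N\le1$. Let $A$, $(b_i)$ and $0<c_1<\dots<c_k=1$ be the matrix, weights and nodes of the $k$-stage Radau IIA method~\cite{HW}. This is a collocation method, $A$ is invertible, $b_i>0$, and the quadrature is exact for degree $2k-2$. For $k=1$ it is the backward Euler method.

A \emph{grid function} $z$ has values $z^n=(z^n_1,\dots,z^n_k)$ at the times $t^n_i=(n-1+c_i)\tau$. All entries of $z^0$ equal the initial value. For a norm $\|\cdot\|$ we write $|z^n|=\max_i\|z_i^n\|$, with the same subscripts. With $\one=(1,\dots,1)$, define
\[
Dz^n=(\tau A)^{-1}(z^n-z_k^{n-1}\one).
\]
Thus $|Dz^n|$ is equivalent to $\tau^{-1}\max_i\|z^n_i-z^{n-1}_k\|$. For $n\ge2$, let $(\cE z)^n_i$ be the value at $t_i^n$ of the polynomial of degree $k-1$ that interpolates $z^{n-1}$, and put $(\cE z)^1=0$. For smooth $z$ we have $Dz=\partial_tz+\mathcal O(\tau^k)$, and $(\cE z)^n=z^n+\mathcal O(\tau^k)$ for $n\ge2$. Equations without indices hold at every stage.

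Let $L_h\varphi\in V_h^S$ be the extension of $\varphi|_\Gamma$ with the least $L^2(\Omega_S)$ norm. It is $L^2$-orthogonal to $V_{h,0}^S$. The \emph{interface inertia} is
\begin{equation}\label{inertia}
m_\Gamma(g,\varphi)=\begin{cases}\rho_S(L_hg,L_h\varphi)_S&\text{if }\tau\le h,\\0&\text{if }\tau>h.\end{cases}
\end{equation}
The first expression is the Schur complement of the structure mass matrix on $\Gamma$, and it does not depend on the solution.

\subsection{The partitioned scheme}

Set $u_h^0=I_hu(0)$, $\eta_h^0=\hat\eta^0=I_h\eta(0)$ and $\hat\omega^0=\cH_h\hat\eta^0$. As starting values $\hat u^1$ we take the interpolant of the Taylor polynomial of degree $k-1$ of $u$ at $t=0$. It vanishes if the motion starts smoothly from rest. Step $n$ has four parts.

\medskip\noindent\textbf{Geometry sub-problem:} Put $\hat u^n=(\cE u_h)^n$ if $n\ge2$, and compute
\[
\hat\eta^n=(\eta_h^{n-1})_k\one+\tau A\hat u^n,\qquad \hat\omega^n=\cH_h\hat\eta^n,\qquad \hat y^n=\hat u^n-\cH_h\hat u^n .
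\]
Let $\hat F,\hat J,\hat\varrho$ correspond to $\hat\omega$, and let $\hat a(\theta,\zeta)=(W''(\nabla\hat\eta)\nabla\theta,\nabla\zeta)_S$. For $\xi\in(V_h^S)^k$, the linearized structure residual is
\[
\cR(\xi;\zeta)=\rho_S\big((\tau A)^{-1}(\xi-(u_h^{n-1})_k\one),\zeta\big)_S+(W'(\nabla\hat\eta),\nabla\zeta)_S+\hat a\big(\tau A(\xi-\hat u),\zeta\big)-\langle f_S,\zeta\rangle .
\]

\noindent\textbf{Structure predictor:} Find $\xi^\circ\in(V_h^S)^k$ with $\xi^\circ=\hat u$ on $\Gamma$ and $\cR(\xi^\circ;\zeta)=0$ for all $\zeta\in V_{h,0}^S$.

\medskip\noindent\textbf{Fluid sub-problem:} Find $v\in(V_h^F)^k$ and $p_h\in Q_h^k$ such that $b_F(\hat\omega;v,q)=0$ for all $q\in Q_h$ and
\begin{multline}\label{fluid}
\big(\hat\varrho\,(\tau A)^{-1}(v-(u_h^{n-1})_k\one),\varphi\big)_F+c_F(\hat\omega,\hat y;v,\varphi)+a_F(\hat\omega;v,\varphi)-b_F(\hat\omega;\varphi,p_h)\\
+m_\Gamma\big((\tau A)^{-1}(v-\hat u),\varphi\big)=\langle f_F,\varphi\rangle-\cR(\xi^\circ;\varphi)\qquad\text{for all }\varphi\in V_h .
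\end{multline}
The last term depends only on $\varphi|_\Gamma$. It is the traction exerted by the predictor.

\medskip\noindent\textbf{Structure corrector:} Find $\xi\in(V_h^S)^k$ with $\xi=v$ on $\Gamma$ and $\cR(\xi;\zeta)=0$ for all $\zeta\in V_{h,0}^S$. Set $u_h^n=v$ in $\Omega_F$, $u_h^n=\xi$ in $\Omega_S$, and $\eta_h^n=(\eta_h^{n-1})_k\one+\tau A\xi$.

\medskip
All sub-problems are linear, and the two structure problems have the same matrix. The kinematic coupling condition holds exactly.

\subsection{Coupled formulation of the partitioned scheme}

The linear part of $\cR$ is
\[
\cT(\chi;\zeta)=\rho_S((\tau A)^{-1}\chi,\zeta)_S+\hat a(\tau A\chi,\zeta).
\]
For $g\in(V_h^F)^k$, let $\chi(g)\in(V_h^S)^k$ equal $g$ on $\Gamma$ and satisfy $\cT(\chi(g);\zeta)=0$ for all $\zeta\in V_{h,0}^S$. Define the \emph{splitting defect}
\[
\cS(g;\varphi)=\cT(\chi(g);\varphi)-m_\Gamma((\tau A)^{-1}g,\varphi),\qquad\varphi\in V_h .
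\]
We have $\xi-\xi^\circ=\chi(v-\hat u)$. Adding $\cR(\xi;\varphi)$ to both sides of~\eqref{fluid} therefore gives, for all $\varphi\in V_h$,
\begin{multline}\label{coupled}
(\hat\varrho Du_h,\varphi)+c_F(\hat\omega,\hat y;u_h,\varphi)+a_F(\hat\omega;u_h,\varphi)-b_F(\hat\omega;\varphi,p_h)+(P_h,\nabla\varphi)_S\\=\langle f,\varphi\rangle+\cS(u_h-\hat u;\varphi),
\end{multline}
where $P_h=W'(\nabla\hat\eta)+W''(\nabla\hat\eta)\nabla(\eta_h-\hat\eta)$ and $D\eta_h=u_h$ in $\Omega_S$.

\section{Stability analysis}

Define
\begin{gather*}
\ip{\theta,\zeta}=(\theta,\zeta)_S+(\theta,\zeta)_{H^{1/2}(\Gamma)},\qquad \|\varphi\|_*^2=\|\varphi\|_{0,\Gamma}^2+\tau\|\varphi\|_{1,F}^2,\\
\Lambda_m=1+|D\nabla\hat\omega^m|_\infty+|\hat y^m|_\infty+|D\,W''(\nabla\hat\eta^m)|_\infty .
\end{gather*}
We call the coefficients \emph{admissible up to step $n$}, with constants $c_0,C_0>0$, if $\tau\sum_{m=1}^n\Lambda_m^2\le C_0$ and the following hold at all stages of the steps $0,\dots,n$:
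\begin{gather}
\hat J\ge c_0,\qquad |\nabla\hat\omega|+|W''(\nabla\hat\eta)|\le C_0,\qquad \sup_{\varphi\in V_h^F}\frac{b_F(\hat\omega;\varphi,q)}{\|\varphi\|_{1,F}}\ge c_0\|q\|_{0,F}\quad(q\in Q_h),\label{adm1}\\
a_F(\hat\omega;\varphi,\varphi)\ge c_0\|\varphi\|_{1,F}^2-C_0\|\varphi\|_{0,F}^2\quad(\varphi\in V_h^F),\label{adm2}\\
a^+(\zeta,\zeta):=\hat a(\zeta,\zeta)+C_0\ip{\zeta,\zeta}\ge c_0\|\zeta\|_{1,S}^2\quad(\zeta\in V_h^S).\label{adm3}
\end{gather}
These conditions say that the mesh and the material do not degenerate. They will be verified in Section~5. For grid functions $e$ in $V_h$ and $\theta$ in $V_h^S$, let
\[
\cM_n=\max_{0\le m\le n}\big(|e^m|_{0,\Omega}^2+|\theta^m|_{1,S}^2\big)+\tau\sum_{m=1}^n|e^m|_{1,F}^2 .
\]

\begin{theorem}\label{stab}
Given $c_0$ and $C_0$, there are $\delta_1,C>0$, independent of $\tau$, $h$ and $n$, with the following properties. Suppose that the first $n-1$ steps are well defined, that the coefficients are admissible up to step $n$, and that $\tau\Lambda_m^2\le\delta_1$ for $1\le m\le n$.

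(i) The sub-problems of step $n$ are uniquely solvable.

(ii) Suppose that, at the steps $1\le m\le n$, we have $b_F(\hat\omega;e,Q_h)=0$, $D\theta=e+\sigma$ in $\Omega_S$, and
\begin{equation}\label{lin}
(\hat\varrho De,\varphi)+c_F(\hat\omega,\hat y;e,\varphi)+a_F(\hat\omega;e,\varphi)+\hat a(\theta,\varphi)=\cS(e-\cE e;\varphi)+\langle\ell,\varphi\rangle
\end{equation}
for all $\varphi\in V_h$ with $b_F(\hat\omega;\varphi,Q_h)=0$. If $|\langle\ell^m_i,\varphi\rangle|\le\ell_{0,m}\|\varphi\|_{0,\Omega}+\ell_{1,m}\|\varphi\|_{1,F}$, then
\begin{equation}\label{stabest}
\cM_n\le C\Big(\cM_0+\tau\sum_{m=1}^n\big[(\ell_{0,m}+|\sigma^m|_{1,S})\cM_m^{1/2}+\ell_{1,m}^2\big]\Big).
\end{equation}
\end{theorem}

\begin{proof}
By the definition of $D$, the coefficients $\hat\varrho$ and $W''(\nabla\hat\eta)$ at any stage of step $m$ differ from their values at the end of step $m-1$ by $\mathcal O(\tau\Lambda_m)$ in $L^\infty$. We refer to this replacement as freezing. Note that $\tau\le\tau\Lambda_m\le\delta_1$. Let $\beta_i$ be the weights from Lemma~\ref{radau}.

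(i) The structure problems are solvable by Lemma~\ref{interface}. The fluid problem is a square linear system, so let $(v,p_h)$ solve its homogeneous version. Test stage $i$ with $\beta_iv_i$ and sum. By Lemma~\ref{radau}, the term with $m_\Gamma$ is nonnegative. After freezing, the same lemma, \eqref{adm2} and Young's inequality give
\[
(c\tau^{-1}-C\Lambda_n^2)|v|_{0,F}^2+c|v|_{1,F}^2\le0 .
\]
Hence $v=0$ if $\delta_1$ is small, and then $p_h=0$ by~\eqref{adm1}.

(ii) Take $\varphi=e_i^m$ in~\eqref{lin}, and write
\[
\hat a(\theta,e)=a^+(\theta,D\theta)-a^+(\theta,\sigma)-C_0\ip{\theta,e}.
\]
By the trace theorem, $|\ip{\theta,e}|\ltt\|\theta\|_{1,S}\|e\|_{0,S}+\|\theta\|_{1,S}\|e\|_{1,F}$. Since $\tau|De^m|_0+\tau|D\theta^m|_{1,S}\ltt\cM_m^{1/2}$, freezing the coefficients in $(\hat\varrho De,e)+a^+(\theta,D\theta)$ causes an error $\mathcal O(\Lambda_m\cM_m)$.

Let $H_m$ be the value of $(\hat\varrho e,e)+a^+(\theta,\theta)$ at the last stage of step $m$. Sum over the stages, first with the weights $\tau b_i$ and then with the weights $\tau\beta_i$. Lemmas~\ref{radau} and~\ref{interface} give
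\begin{align}
\tfrac12H_m-\tfrac12H_{m-1}+c\tau|e^m|_{1,F}^2&\le C\tau\mathcal J_m,\label{en1}\\
c\big(|e^m|_0^2+|\theta^m|_{1,S}^2\big)-\tfrac12H_{m-1}+c\tau|e^m|_{1,F}^2&\le C\tau\mathcal J_m,\label{en2}
\end{align}
where
\[
\mathcal J_m=\Lambda_m\cM_m+(\Lambda_m\cM_m^{1/2}+\ell_{1,m})|e^m|_{1,F}+(\ell_{0,m}+|\sigma^m|_{1,S})\cM_m^{1/2}+|e^m-(\cE e)^m|_*|e^m|_* .
\]
Fix $j\le n$. Sum~\eqref{en1} over $m<j$ and add~\eqref{en2} with $m=j$. By the multiplicative trace inequality, the splitting terms satisfy
\[
\sum_{m=1}^j|e^m-(\cE e)^m|_*|e^m|_*\ltt\sum_{m=1}^j|e^m|_*^2\ltt\sum_{m=1}^j\big(\cM_m^{1/2}|e^m|_{1,F}+\tau|e^m|_{1,F}^2\big).
\]
Young's inequality and $\tau\le\delta_1$ allow us to absorb every occurrence of $|e^m|_{1,F}$ on the left. The remaining right-hand side is nondecreasing in $j$, so
\[
\cM_j\ltt\cM_0+\tau\sum_{m=1}^j\Lambda_m^2\cM_m+\tau\sum_{m=1}^j\big[(\ell_{0,m}+|\sigma^m|_{1,S})\cM_m^{1/2}+\ell_{1,m}^2\big].
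\]
Since $\tau\Lambda_m^2\le\delta_1$ and $\tau\sum\Lambda_m^2\le C_0$, the discrete Gronwall lemma gives~\eqref{stabest}.
\end{proof}

For a linearly elastic structure, $(e,\theta)=(u_h,\eta_h)$ itself satisfies~\eqref{lin}, with $\sigma=0$ and $\ell=f$, except for the additional source $-\cS(\hat u^1;\cdot)$ in the first step. In that case~\eqref{stabest} bounds the computed solution for data of any size.

We now prove the two lemmas. The first is a weighted form of the energy identity for discontinuous Galerkin time stepping.

\begin{lemma}\label{radau}
There are $\beta_1,\dots,\beta_k,c>0$, depending only on $k$, with the following property. Let $[\cdot,\cdot]$ be a symmetric positive semidefinite bilinear form with seminorm $\|\cdot\|$. If $z=(z_1,\dots,z_k)$ and $z'=A^{-1}(z-z_0\one)$, then
\begin{gather*}
\sum_ib_i[z'_i,z_i]\ge\tfrac12\|z_k\|^2-\tfrac12\|z_0\|^2,\qquad
\sum_i\beta_i[z'_i,z_i]\ge c\sum_i\|z_i\|^2-\tfrac12\|z_0\|^2,\\
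\sum_i\beta_i[(Az)_i,z_i]\ge c\sum_i\|z_i\|^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Let $Z$ be the polynomial of degree $k-1$ with $Z(c_i)=z_i$. Put $R(t)=\prod_i(1-t/c_i)$ and $j=Z(0)-z_0$. The collocation polynomial is $Z-jR$, so $z_i'=Z'(c_i)-jR'(c_i)$. If $P$ has degree at most $k-1$, exactness of the quadrature gives
\[
\sum_ib_iR'(c_i)P(c_i)=\int_0^1R'P=-P(0)-\int_0^1RP'=-P(0).
\]
Apply this to the interpolant $P$ of $(1-\alpha t)Z(t)$ at the nodes. Then $P(0)=Z(0)-\alpha Z_*$, where $Z_*$ is independent of $\alpha$ and $\|Z_*\|^2\le C\int_0^1\|Z\|^2$. Therefore
\begin{align*}
\sum_ib_i(1-\alpha c_i)[z_i',z_i]&=\int_0^1(1-\alpha t)[Z',Z]\,dt+[j,Z(0)-\alpha Z_*]\\
&=\frac{1-\alpha}2\|z_k\|^2-\frac12\|z_0\|^2+\frac\alpha2\int_0^1\|Z\|^2+\frac12\|j\|^2-\alpha[j,Z_*].
\end{align*}
The last two terms together are at least $-\frac12\alpha^2\|Z_*\|^2$. The choice $\alpha=0$ gives the first inequality. A small $\alpha>0$ gives the second, with $\beta_i=b_i(1-\alpha c_i)$. The third follows by applying the second to $Az$ with $z_0=0$.
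\end{proof}

\begin{lemma}[Splitting defect]\label{interface}
Under the assumptions of Theorem~\ref{stab}, the problem defining $\chi(g)$ is uniquely solvable, and
\[
|\cS_i(g;\varphi)|\ltt|g|_*\|\varphi\|_*\qquad\text{for all }g\in(V_h^F)^k,\ \varphi\in V_h .
\]
If $\tau>h$, then also $\tau^{-1}|\chi(g)|_{0,S}^2+\tau|\chi(g)|_{1,S}^2\ltt|g|_*^2$.
\end{lemma}

\begin{proof}
Let $\|\zeta\|_\tau^2=\tau^{-1}\|\zeta\|_{0,S}^2+\tau\|\zeta\|_{1,S}^2$. Clearly $|\cT_i(\chi;\zeta)|\ltt|\chi|_\tau\|\zeta\|_\tau$. For $\chi\in(V_{h,0}^S)^k$, freezing, \eqref{adm3} and Lemma~\ref{radau} give
\[
\sum_i\beta_i\cT_i(\chi;\chi_i)\ge(c\tau^{-1}-C\tau)|\chi|_{0,S}^2+\tau(c-C\tau\Lambda_m)|\chi|_{1,S}^2\ge c'|\chi|_\tau^2
\]
if $\delta_1$ is small. This proves unique solvability.

For $h\le a\le1$ we construct an extension $\Pi_a\varphi\in V_h^S$ of $\varphi|_\Gamma$ with
\begin{equation}\label{layer}
a^{-1}\|\Pi_a\varphi\|_{0,S}^2+a\|\Pi_a\varphi\|_{1,S}^2\ltt\|\varphi\|_{0,\Gamma}^2+a\|\varphi\|_{1,F}^2 .
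\end{equation}
Take an extension $\varphi^e$ that vanishes near $\partial\Omega$ and satisfies $\|\varphi^e\|_{1,S}\ltt\|\varphi\|_{1,F}$. On the layer $\{\operatorname{dist}(\cdot,\Gamma)<a\}$, Poincar\'e's inequality bounds its squared $L^2$ norm by $C(a\|\varphi\|_{0,\Gamma}^2+a^2\|\varphi^e\|_{1,S}^2)$. Hence $\psi=(1-\operatorname{dist}(\cdot,\Gamma)/a)_+\varphi^e$ satisfies~\eqref{layer}. Let $\Pi_a\varphi$ be its Scott--Zhang interpolant. This operator preserves discrete boundary values and is stable in $H^1$, and $\|\Pi_a\varphi\|_0\ltt\|\psi\|_0+h\|\psi\|_1$. This proves~\eqref{layer}.

Suppose that $\tau>h$, so that $m_\Gamma=0$. By~\eqref{layer}, $\|\Pi_\tau\varphi\|_\tau\ltt\|\varphi\|_*$. Coercivity applied to $\chi(g)-\Pi_\tau g$ gives $|\chi(g)|_\tau\ltt|g|_*$. The claim follows from $\cS(g;\varphi)=\cT(\chi(g);\Pi_\tau\varphi)$.

Suppose that $\tau\le h$. The inverse inequality and the minimality of $L_h$ give
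\[
\tau\|L_h\varphi\|_{1,S}^2\ltt\tau h^{-2}\|\Pi_h\varphi\|_{0,S}^2\ltt\|\varphi\|_*^2 .
\]
The function $\chi_0=\chi(g)-L_hg$ vanishes on $\Gamma$. By orthogonality, it satisfies $\cT(\chi_0;\zeta)=-\hat a(\tau AL_hg,\zeta)$ for $\zeta\in V_{h,0}^S$. Hence $|\chi_0|_\tau\ltt|g|_*$, and $\tau|\chi(g)|_{1,S}^2\ltt|g|_*^2$. Now use $L_h\varphi$ as the extension of $\varphi|_\Gamma$. The inertial terms cancel, and what remains is $\cS(g;\varphi)=\hat a(\tau A\chi(g),L_h\varphi)$. This has the asserted bound.
\end{proof}

\section{Convergence analysis}

We make the following assumptions on the solution of~\eqref{weak}.
\begin{itemize}
\item[(S1)] The functions $u,p,\omega$ are smooth on $\overline\Omega_F\times[0,T]$, and $\eta$ is smooth on $\overline\Omega_S\times[0,T]$. Each $\mathcal A(\cdot,t)$ is an orientation-preserving diffeomorphism of $\overline\Omega_F$ onto its image, and $\nabla\eta$ takes values in the domain of $W$.
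\item[(S2)] There are $c,C>0$ such that, for all $t\in[0,T]$ and all $\zeta\in V^S$ vanishing on $\Gamma$,
\[
a_S(\zeta,\zeta):=(W''(\nabla\eta(t))\nabla\zeta,\nabla\zeta)_S\ge c\|\zeta\|_{1,S}^2-C\|\zeta\|_{0,S}^2 .
\]
\end{itemize}
For linear elasticity, (S2) is Korn's inequality. If the structure has no traction boundary other than $\Gamma$, it follows from the strict Legendre--Hadamard condition along the solution, by G\aa rding's inequality. No smallness of the solution is assumed. We say that the geometry is \emph{smooth} if $\Gamma$ and $\partial\Omega$ are of class $C^\infty$ and $\Gamma_D$ is a union of components of $\partial\Omega$.

\begin{theorem}\label{main}
Assume (S1) and (S2), and let $k\ge1$ and $r\ge2+\nu$. There are $\tau_0,h_0,c_*,C>0$ with the following property. Let $\tau\le\tau_0$ and $h\le h_0$, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\tau^k\le c_*h^{d/2+\nu}$;
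\item[(b)] the geometry is smooth and $k\ge2+\nu$, with no relation between $\tau$ and $h$.
\end{itemize}
Then all $N$ steps of the scheme are well defined, and
\begin{multline*}
\max_{1\le n\le N}\Big(|u_h^n-u^n|_{0,\Omega}+|\eta_h^n-\eta^n|_{1,S}+|\hat\omega^n-\omega^n|_{1,F}\Big)
+\Big(\tau\sum_{n=1}^N|u_h^n-u^n|_{1,F}^2\Big)^{1/2}\le C(\tau^k+h^r).
\end{multline*}
\end{theorem}

\begin{proof}
Steps 1--4 prove the error estimate for as long as the coefficients stay close to the exact ones in the maximum norm. Steps 5 and 6 show that they do so up to time $T$.

\medskip\noindent\emph{Step 1: errors in the predicted quantities.}
Let $\eps=\tau^k+h^r$. A tilde denotes the nodal interpolant of the exact solution. Define
\[
U=u_h-\tilde u,\qquad\Theta=\eta_h-\tilde\eta,\qquad\hat U=\hat u-\tilde u,\qquad\hat\Theta=\hat\eta-\tilde\eta .
\]
Then $U^0=0$ and $\Theta^0=\hat\Theta^0=0$, and we set $U^{-1}=0$, $\Theta^{-1}=0$. The symbol $I_h\mathcal O(\tau^k)$ denotes the interpolant of a function that is smooth on each subdomain, with all spatial derivatives of size $\mathcal O(\tau^k)$. With $\tilde\sigma=\tilde u-D\tilde\eta=I_h\mathcal O(\tau^k)$, we have
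\begin{equation}\label{kin}
D\Theta=U+\tilde\sigma,\qquad \hat\Theta^m=\Theta_k^{m-1}\one+\tau A(\hat U^m+\tilde\sigma^m),\qquad \hat U=\cE U+I_h\mathcal O(\tau^k).
\end{equation}
In particular $\hat\Theta-\Theta=\tau A(\hat U-U)$. Hence, in any norm in which interpolants of smooth functions are bounded,
\begin{equation}\label{pred}
|\hat U^m|+|D\hat\Theta^m|\ltt|U^{m-1}|+|U^{m-2}|+\tau^k,\qquad|\hat\Theta^m|\ltt|\Theta^{m-1}|+|\Theta^{m-2}|+\tau^k .
\end{equation}
Next,
\begin{equation}\label{mesh}
\hat\omega-\omega=\cH_h\hat\Theta+(\cH_h\tilde\eta-\tilde\omega)+(\tilde\omega-\omega).
\end{equation}
By C\'ea's lemma, the middle term and its time derivative are $\mathcal O(h^r)$ in $H^1$. Define
\[
\gamma_m=\eps+|U^{m-1}|_{1,F}+|U^{m-2}|_{1,F},\qquad\cG_m=\eps+\tau\sum_{j=1}^m\gamma_j .
\]
Applying~\eqref{pred} to traces in $H^{1/2}(\Gamma)$, and treating $\cH_h\hat u-w$ as in~\eqref{mesh}, we obtain
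\begin{equation}\label{geo}
|D(\hat\omega-\omega)^m|_{1,F}+|\hat y^m-y^m|_{1,F}\ltt\gamma_m,\qquad|\hat\omega^m-\omega^m|_{1,F}\ltt\cG_m .
\end{equation}
Let $E_F=\nabla(\hat\omega-\omega)$ and $E_S=\nabla(\hat\eta-\eta)$, and set
\[
\kappa_m=|DE_F^m|_\infty+|\hat y^m-y^m|_\infty+\nu|DE_S^m|_\infty .
\]
This quantity depends only on the steps before $m$. For a small $\delta>0$, to be fixed in Steps 2--4, consider the hypothesis
\[
(\mathrm H_n)\qquad\text{the first $n-1$ steps are well defined, and }\ \tau\sum_{m=1}^n\kappa_m^2\le\delta^2 .
\]
In Steps 2--4 we assume $(\mathrm H_n)$. The constants there are independent of $n$ and $\delta$.

\medskip\noindent\emph{Step 2: admissibility.}
Summing the increments of $E_F$ and $E_S$, and using the inverse inequality at $t=0$, gives
\begin{equation}\label{small}
|E_F^m|_\infty+\nu|E_S^m|_\infty\ltt h^{r-d/2}+\delta\qquad(0\le m\le n).
\end{equation}
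It is therefore enough to check~\eqref{adm1}--\eqref{adm3} for the exact coefficients, provided $h$ and $\delta$ are small.

Condition~\eqref{adm2} is Korn's inequality on $\mathcal A(\Omega_F,t)$. It is uniform in $t$ by continuity and compactness. Condition~\eqref{adm3} follows from (S2) after subtracting from $\zeta$ a bounded extension of its trace. For the inf-sup condition, let $\varphi\in V_h^F$ and $\psi=J^{-1}F\varphi$. The Piola identity gives $\cof F:\nabla\psi=\nabla\cdot\varphi$. By superapproximation,
\[
b_F(\omega;I_h\psi,q)=(q,\nabla\cdot\varphi)_F+\mathcal O(h)\|q\|_{0,F}\|\varphi\|_{1,F},\qquad\|I_h\psi\|_{1,F}\ltt\|\varphi\|_{1,F}.
\]
Thus~\eqref{infsup} implies the inf-sup condition for small $h$.

Finally, $\Lambda_m\ltt1+\kappa_m$. Hence $\tau\sum\Lambda_m^2\ltt1$ and $\tau\Lambda_m^2\ltt\tau+\delta^2$. Theorem~\ref{stab} applies for small $\tau$, $h$ and $\delta$, and step $n$ is well defined.

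\medskip\noindent\emph{Step 3: two corrections.}
We correct $U$ so that it satisfies the discrete incompressibility constraint. We correct $\Theta$ so that the nonlinear part of the stress is never tested against the gradient of the structure velocity.

At each stage, and at $m=0$, define $B:V_h\to Q_h$ by $(B\varphi,q)_F=b_F(\hat\omega;\varphi,q)$. Give $V_h$ the $H^1(\Omega)$ product. By~\eqref{adm1} and~\eqref{layer} with $a=1$, the right inverse $B^\dagger=B^*(BB^*)^{-1}$ is uniformly bounded. It depends Lipschitz continuously on $\nabla\hat\omega\in L^\infty$. Put $z_F=-B^\dagger B\tilde u$. Since $\cof F:\nabla u=0$, the function $B\tilde u$ is the $L^2$ projection onto $Q_h$ of
\[
N_F=\cof\hat F:\nabla(\tilde u-u)+\big(\cof(F+E_F)-\cof F\big):\nabla u .
\]
The second term is a smooth function of $(x,t,E_F)$ that vanishes for $E_F=0$. By~\eqref{geo}, $|N_F^m|_0\ltt\cG_m$ and $|DN_F^m|_0\ltt\gamma_m+(1+\kappa_m)\cG_m$. Consequently
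\begin{equation}\label{zF}
|z_F^m|_{1,\Omega}\ltt\cG_m,\qquad|Dz_F^m|_{1,\Omega}\ltt\gamma_m+(1+\kappa_m)\cG_m .
\end{equation}

For the structure, write $P_h-W'(\nabla\eta)=W''(\nabla\hat\eta)\nabla\Theta+N_S$, where
\[
N_S=W''(\nabla\hat\eta)\nabla(\tilde\eta-\eta)+Q(\nabla\eta,E_S),\qquad Q(G,E)=W'(G+E)-W''(G+E)E-W'(G).
\]
If $\nu=0$, then $Q=0$. If $\nu=1$, then $|Q|+|\partial_GQ|\ltt|E|^2$ and $|\partial_EQ|\ltt|E|$ in the range allowed by~\eqref{small}. Define $z_S\in V_h^S$, also for $m=0$, by $a^+(z_S,\zeta)=(N_S,\nabla\zeta)_S$ for all $\zeta\in V_h^S$. Then
\begin{equation}\label{zS}
|z_S^m|_{1,S}\ltt\eps+\nu|E_S^m|_\infty|E_S^m|_0,\qquad|Dz_S^m|_{1,S}\ltt(1+\kappa_m)\big(\eps+|E_S^m|_0+|E_S^{m-1}|_0\big).
\end{equation}

Set $e=U-z_F$ and $\theta=\Theta+z_S$. Let $M_m=\eps^2+\cM_m$, where $\cM_m$ is formed from $e$ and $\theta$. Then $M_0\ltt\eps^2$. We claim that
\begin{equation}\label{Mbound}
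\cG_m^2+\tau\sum_{j=1}^m\gamma_j^2+|\Theta^m|_{1,S}^2+|z_S^m|_{1,S}^2+|E_S^m|_0^2\ltt M_m .
\end{equation}
Indeed, $\cG_m^2\ltt\eps^2+\tau\sum_{j\le m}\gamma_j^2$. By~\eqref{zF}, $\tau\sum_{j\le m}\gamma_j^2\ltt M_m+\tau\sum_{j<m}\cG_j^2$. Gronwall's lemma bounds the first two terms. By~\eqref{pred}, $|E_S^m|_0\ltt\eps+\max_{j<m}|\Theta^j|_{1,S}$. Hence~\eqref{small} and~\eqref{zS} give
\[
\max_{j\le m}|\Theta^j|_{1,S}\ltt M_m^{1/2}+(h^{r-d/2}+\delta)\max_{j\le m}|\Theta^j|_{1,S}.
\]
For small $h$ and $\delta$ the last term is absorbed, and~\eqref{Mbound} follows.

\medskip\noindent\emph{Step 4: the energy estimate.}
Let $\bar u=\tilde u+z_F$, so that $e=u_h-\bar u$ and $Be=0$. Subtract~\eqref{weak} from~\eqref{coupled}, with a test function satisfying $B\varphi=0$. For such $\varphi$ we may replace $p_h$ by $\tilde p$. Moreover,
\[
(P_h-W'(\nabla\eta),\nabla\varphi)_S=\hat a(\theta,\varphi)+C_0\ip{z_S,\varphi}.
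\]
By~\eqref{kin}, $u_h-\hat u=e-\cE e+g$ with $g=z_F-\cE z_F+I_h\mathcal O(\tau^k)$. Thus $(e,\theta)$ satisfies the assumptions of Theorem~\ref{stab}(ii), with $\sigma=z_F+\tilde\sigma+Dz_S$ and
\begin{align*}
\langle\ell,\varphi\rangle={}&(\varrho\,\partial_tu-\hat\varrho D\bar u,\varphi)+\big[c_F(\omega,y;u,\varphi)-c_F(\hat\omega,\hat y;\bar u,\varphi)\big]+\big[a_F(\omega;u,\varphi)-a_F(\hat\omega;\bar u,\varphi)\big]\\
&+\big[b_F(\hat\omega;\varphi,\tilde p)-b_F(\omega;\varphi,p)\big]-C_0\ip{z_S,\varphi}+\cS(g;\varphi).
\end{align*}
We estimate these terms at step $m$, using~\eqref{geo} and~\eqref{zF}. We have
\[
\varrho\,\partial_tu-\hat\varrho D\bar u=(\varrho-\hat\varrho)\partial_tu-\hat\varrho(D\tilde u-\partial_tu)-\hat\varrho Dz_F,
\]
and $|\hat y^m|_\infty\ltt1+\kappa_m$, $|\bar u^m-u^m|_{1,F}\ltt\cG_m$. The first two terms are therefore bounded by $C(\gamma_m+(1+\kappa_m)\cG_m)\|\varphi\|_{0,\Omega}$. The viscous and pressure terms are bounded by $C\cG_m\|\varphi\|_{1,F}$. The last term has the same bound, by Lemma~\ref{interface} and $\|\cdot\|_*\ltt\|\cdot\|_{1,F}$. The term with $z_S$ is bounded by $C|z_S^m|_{1,S}(\|\varphi\|_{0,\Omega}+\|\varphi\|_{1,F})$. With~\eqref{zS} and~\eqref{Mbound}, we may take
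\[
\ell_{0,m}+|\sigma^m|_{1,S}\ltt\gamma_m+(1+\kappa_m)M_m^{1/2},\qquad\ell_{1,m}\ltt M_m^{1/2}.
\]
For $j\le n$, estimates~\eqref{stabest} and~\eqref{Mbound} now give
\[
M_j\ltt\eps^2+M_j^{1/2}\Big(\tau\sum_{m=1}^jM_m\Big)^{1/2}+\tau\sum_{m=1}^j(1+\kappa_m)M_m .
\]
Since $\tau\kappa_m\le\tau^{1/2}\delta$ and $\tau\sum\kappa_m\le T^{1/2}\delta$, Young's inequality and Gronwall's lemma give $M_n\ltt\eps^2$. We now fix $\delta$. We have shown that $(\mathrm H_n)$ implies that step $n$ is well defined and that
\begin{equation}\label{energy}
\max_{m\le n}\big(|U^m|_{0,\Omega}+|\Theta^m|_{1,S}\big)+\cG_n+\Big(\tau\sum_{m=1}^n|U^m|_{1,F}^2\Big)^{1/2}\ltt\eps .
\end{equation}
By~\eqref{geo} and the interpolation estimates, the theorem follows once $(\mathrm H_N)$ is proved.

\medskip\noindent\emph{Step 5: case (a).}
By~\eqref{pred}, \eqref{mesh} and the inverse inequalities,
\[
\kappa_m\ltt h^{-d/2}\gamma_m+\nu h^{-d/2-1}\big(|U^{m-1}|_{0,S}+|U^{m-2}|_{0,S}\big).
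\]
Hence, if $n=0$ or if $(\mathrm H_n)$ holds, then~\eqref{energy} gives
\[
\tau\sum_{m=1}^{n+1}\kappa_m^2\ltt h^{-d-2\nu}\eps^2\ltt(c_*+h^{1/2})^2 .
\]
For small $c_*$ and $h_0$ this is $(\mathrm H_{n+1})$. Induction proves case (a).

\medskip\noindent\emph{Step 6: case (b).}
If $\tau\le h$, then $\tau^k\le h^{2+\nu}\le c_*h^{d/2+\nu}$ for small $h$, and case (a) applies. Let therefore $h<\tau$. Then $m_\Gamma=0$, and with $\vartheta=\tau^{1/4+\nu}$ we have
\begin{equation}\label{theta}
\tau^{-7/4}\eps+h^{r-7/4}\ltt\vartheta .
\end{equation}
We replace the inverse inequalities by elliptic regularity. On each subdomain, define
\begin{gather*}
\tn{v}=\inf_{v'}\big(\|v'\|_{11/4}+h^{-7/4}\|v-v'\|_1\big),\qquad
\|\sff\|_\Y=\inf_{\sff'}\big(\|\sff'\|_{3/4}+h^{-7/4}\|\sff-\sff'\|_{(H^1)'}\big),\\
\|\sG\|_\X=\|\sG\|_\infty+\inf_{\sG'}\big(\|\sG'\|_{7/4}+h^{-7/4}\|\sG-\sG'\|_0\big).
\end{gather*}
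Their properties are collected in Lemma~\ref{calc}. For grid functions we again take the maximum over the stages. Put
\[
V_m=\tn{U^m}_F,\qquad\Psi_m=\vartheta+\tau\sum_{j=1}^mV_j .
\]
For a constant $K\ge1$ to be chosen, we make the induction hypothesis that the first $n-1$ steps are well defined and that
\begin{equation}\label{ind}
V_m+\tn{\Theta^m}_S\le K\vartheta\qquad(m<n).
\end{equation}
This is trivial for $n=1$. Below, the constants in $\ltt$ are independent of $K$, while $\tau_0$ may depend on $K$. We take $\tau_0$ so small that $K^2\vartheta\le1$ and $K\vartheta$ is as small as needed. Let $1\le m\le n$.

\emph{The coefficients.} On $\Gamma$ we have $\tilde\sigma=I_h(\partial_t\omega-D\omega)$. By~\eqref{kin}, the traces of $\Theta^m$ and $\hat\Theta^m$ are therefore traces of functions $\psi^m,\hat\psi^m\in(V_h^F)^k$ with
\begin{equation}\label{traces}
\tn{\psi^m}_F\ltt\Psi_m,\qquad\tn{\hat\psi^m}_F\ltt\Psi_{m-1}.
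\end{equation}
In the same way, $D\hat\Theta^m$ has a discrete extension to $\Omega_F$ of norm at most $C(V_{m-1}+V_{m-2}+\tau^k)$. Also $\tn{U^j}_S\ltt K\tau^{-1}\vartheta$ for $j<n$, by~\eqref{kin}. Using~\eqref{pred}, \eqref{mesh}, Lemma~\ref{calc} and the bound for $\cH_h$ in Lemma~\ref{reg}, we obtain
\begin{equation}\label{coef}
|E_F^m|_\X\ltt\Psi_{m-1}\ltt K\vartheta,\qquad|E_S^m|_\X\ltt K\vartheta,\qquad\kappa_m\ltt K\vartheta+\nu K\tau^{-1}\vartheta\ltt K\tau^{1/4}.
\end{equation}
Thus $(\mathrm H_n)$ holds for small $\tau_0$. Step $n$ is well defined, and~\eqref{energy} holds.

\emph{The lower-order terms.} From~\eqref{energy} and~\eqref{kin},
\[
|U^m|_{0,\Omega}\ltt\eps,\qquad|U^m|_{1,F}+\gamma_m\ltt\tau^{-1/2}\eps,\qquad|U^m|_{1,S}\ltt\tau^{-1}\eps .
\]
Let $\chi=\xi-\xi^\circ=\chi(U-\hat U)$ at step $m$. Lemma~\ref{interface} gives $|\chi|_{0,S}\ltt\eps$ and $|\chi|_{1,S}\ltt\tau^{-1}\eps$. Interpolation between $L^2$ and $H^1$, together with~\eqref{geo} and~\eqref{theta}, yields
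\begin{equation}\label{low}
|DU^m|_{3/4,F}+|DU^m|_{3/4,S}+\tau^{-1}|\chi|_{3/4,S}+|U^m|_{1,F}+|\hat y^m-y^m|_{1,F}\ltt\vartheta .
\end{equation}
Furthermore, $D\tilde u-\partial_tu=(I_h-I)Du+(Du-\partial_tu)$. The first term is $\mathcal O(h^r)$ in $L^2$, and the second is smooth and $\mathcal O(\tau^k)$. So this function, and also its product with $\hat\varrho$, is $\mathcal O(\vartheta)$ in $\Y$.

\emph{The structure.} Let $\cR_{\rm ex}(\zeta)=\rho_S(\partial_tu,\zeta)_S+(W'(\nabla\eta),\nabla\zeta)_S-\langle f_S,\zeta\rangle$. It vanishes on $V_{h,0}^S$. We have
\[
\cR(\xi;\zeta)-\cR_{\rm ex}(\zeta)=a_S(\Theta,\zeta)+(\sG,\nabla\zeta)_S+(\sff,\zeta)_S,
\]
where
\[
\sG=\big(W''(\nabla\hat\eta)-W''(\nabla\eta)\big)\nabla\Theta+N_S,\qquad\sff=\rho_S(DU+D\tilde u-\partial_tu).
\]
By Lemma~\ref{calc}, \eqref{coef} and~\eqref{low}, $|\sff|_\Y\ltt\vartheta$ and $|\sG|_\X\ltt K\vartheta\tn{\Theta^m}_S+K^2\vartheta^2+\vartheta$. Apply Lemma~\ref{reg}(i) with~\eqref{traces} and absorb the first term. This gives
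\begin{equation}\label{solidreg}
\tn{\Theta^m}_S\ltt\Psi_m .
\end{equation}
The predictor satisfies the same identity, with $\Theta$ replaced by $\Theta-\tau A\chi$ and $DU$ replaced by $DU-(\tau A)^{-1}\chi$. The function $\Theta-\tau A\chi$ is $\mathcal O(\eps)$ in $H^1$, and it equals $\hat\Theta$ on $\Gamma$. The same argument therefore gives, at each stage, a function $\lambda$ with
\begin{equation}\label{traction}
\|\lambda\|_{5/4,\Gamma}\ltt\Psi_{m-1},\qquad|\cR(\xi^\circ;\zeta)-\cR_{\rm ex}(\zeta)-(\lambda,\zeta)_\Gamma|\ltt h^{7/4}\Psi_{m-1}\|\zeta\|_{1,S}\quad(\zeta\in V_h^S).
\end{equation}

\emph{The fluid.} Let $\pi=p_h-\tilde p$. Extend $\varphi\in V_h^F$ to $\Omega_S$ by $\Pi_1$, and subtract~\eqref{weak} from~\eqref{fluid}. By~\eqref{traction}, $(U,\pi)$ satisfies system~\eqref{oseen} below, with $\|\ell\|_{(V_h^F)'}\ltt h^{7/4}\Psi_{m-1}$ and
\begin{align*}
\sG&=P_F(F;u_h,p_h)-P_F(\hat F;u_h,p_h)-P_F(F;\tilde u-u,\tilde p-p),\\
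\sG_0&=(\cof F-\cof\hat F):\nabla u_h-\cof F:\nabla(\tilde u-u),\\
\sff&=(\varrho-\hat\varrho)\partial_tu-\hat\varrho(DU+D\tilde u-\partial_tu)-\rho_F\nabla(\tilde u-u)(\cof F)^Ty\\
&\qquad-\rho_F\nabla u_h\big[(\cof\hat F)^T(\hat y-y)+(\cof\hat F-\cof F)^Ty\big].
\end{align*}
The interpolation errors $\nabla(\tilde u-u)$ and $\tilde p-p$ are $\mathcal O(h^{r-7/4})$ in $\X$. Lemma~\ref{calc}, \eqref{coef} and~\eqref{low} give
\[
|\sG|_\X+|\sG_0|_\X+|\sff|_\Y\ltt\Psi_{m-1}\big(1+V_m+|\pi^m|_\X\big).
\]
By Lemma~\ref{reg}(ii), the same expression bounds $V_m+|\pi^m|_\X$. Since $\Psi_{m-1}\ltt K\vartheta$ is small, we conclude that $V_m\ltt\Psi_{m-1}$ for all $m\le n$.

Gronwall's lemma and~\eqref{solidreg} now give $V_n+\tn{\Theta^n}_S\le C_1\vartheta$, with $C_1$ independent of $K$ and $n$. Choosing $K=\max(1,C_1)$ closes the induction~\eqref{ind}. Hence $(\mathrm H_N)$ holds, and the proof is complete.
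\end{proof}

For the material model of~\cite{SB}, the lowest-order Taylor--Hood elements give the following statement.

\begin{corollary}
Let the structure be linearly elastic and the geometry smooth, and assume (S1). With $k=2$ and $\mathbb P_2$--$\mathbb P_1$ elements, the error in Theorem~\ref{main} is $\mathcal O(\tau^2+h^2)$ for all $\tau\le\tau_0$ and $h\le h_0$.
\end{corollary}

It remains to prove the two lemmas used in Step 6.

\begin{lemma}\label{calc}
The following estimates hold uniformly in $h$.

(i) $\|\sG_1\sG_2\|_\X\ltt\|\sG_1\|_\X\|\sG_2\|_\X$ and $\|\sG\sff\|_\Y\ltt\|\sG\|_\X\|\sff\|_{3/4}$.

(ii) If $\Phi(x,E)$ is smooth for small $E$ and $\Phi(x,0)=0$, then $\|\Phi(\cdot,\sG)\|_\X\ltt\|\sG\|_\X$ whenever $\|\sG\|_\X$ is small.

(iii) For finite element functions $v$, we have $\|v\|_\infty+\|\nabla v\|_\X\ltt\tn v$. For $q\in Q_h$, the infimum in the definition of $\|q\|_\X$ controls $\|q\|_\infty$. Moreover, $\tn{I_hv'}\ltt\|v'\|_{11/4}$.
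\end{lemma}

\begin{proof}
Since $7/4>d/2$, the space $H^{7/4}$ embeds in $L^\infty$. It is an algebra and multiplies $H^{3/4}$, and $\|\Phi(\cdot,\sG')\|_{7/4}\ltt\|\sG'\|_{7/4}$ for small $\sG'$; see~\cite[Chapters 4 and 5]{RS}. Primes denote near minimizers in the definitions of the norms.

For (i), use $\sG_1\sG_2-\sG_1'\sG_2'=(\sG_1-\sG_1')\sG_2+\sG_1'(\sG_2-\sG_2')$. Also $\|(\sG-\sG')\sff\|_{(H^1)'}\ltt\|\sG-\sG'\|_0\|\sff\|_{3/4}$, because $H^{3/4}\subset L^4$. For (ii), use the pointwise bound $|\Phi(x,\sG)-\Phi(x,\sG')|\ltt|\sG-\sG'|$. For (iii), we have $\|v'-I_hv'\|_1\ltt h^{7/4}\|v'\|_{11/4}$ and
\[
\|v\|_{W^{1,\infty}}\ltt\|I_hv'\|_{W^{1,\infty}}+h^{-d/2}\|v-I_hv'\|_1\ltt\|v'\|_{11/4}+h^{-7/4}\|v-v'\|_1 .
\]
The argument for $q$ is the same, with one derivative fewer.
\end{proof}

\begin{lemma}[Discrete regularity]\label{reg}
Assume (S1), (S2) and a smooth geometry, and let $h$ be small. The following statements hold uniformly in $t\in[0,T]$.

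(i) Let $\Theta\in V_h^S$ agree with $\psi\in V_h^F$ on $\Gamma$. Suppose that $\mathcal L(\zeta)=a_S(\Theta,\zeta)+(\sG,\nabla\zeta)_S+(\sff,\zeta)_S$ vanishes on $V_{h,0}^S$. Put $Z=\|\sG\|_\X+\|\sff\|_\Y+\tn\psi_F+\|\Theta\|_{1,S}$. Then there is a function $\lambda$ on $\Gamma$ such that
\[
\tn\Theta_S+\|\lambda\|_{5/4,\Gamma}\ltt Z,\qquad|\mathcal L(\zeta)-(\lambda,\zeta)_\Gamma|\ltt h^{7/4}Z\|\zeta\|_{1,S}\quad(\zeta\in V_h^S).
\]
Moreover, $\tn{\cH_h\psi}_F\ltt\tn\psi_F$.

(ii) Let $(U,\pi)\in V_h^F\times Q_h$ satisfy, for all $(\varphi,q)\in V_h^F\times Q_h$,
\begin{equation}\label{oseen}
\begin{gathered}
a_F(\omega;U,\varphi)+c_F(\omega,y;U,\varphi)-b_F(\omega;\varphi,\pi)=(\sG,\nabla\varphi)_F+(\sff,\varphi)_F-(\lambda,\varphi)_\Gamma+\langle\ell,\varphi\rangle,\\
b_F(\omega;U,q)=(\sG_0,q)_F .
\end{gathered}
\end{equation}
Then
\[
\tn U_F+\|\pi\|_\X\ltt\|\sG\|_\X+\|\sG_0\|_\X+\|\sff\|_\Y+\|\lambda\|_{5/4,\Gamma}+h^{-7/4}\|\ell\|_{(V_h^F)'}+\|U\|_{1,F}.
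\]
\end{lemma}

\begin{proof}
We use the classical regularity theory on smooth domains, with either a Dirichlet or a traction condition on each boundary component. It applies to coercive second-order systems with smooth coefficients~\cite[Chapter 4]{McL}, and to the Stokes system with smooth lower-order terms~\cite{ADN},~\cite[Chapter IV]{BF}. For $s=2,3$, volume forces in $H^{s-2}$, divergence data in $H^{s-1}$, Dirichlet data in $H^{s-1/2}$ and tractions in $H^{s-3/2}$ give a solution in $H^s$ and a pressure in $H^{s-1}$. Interpolation gives the same for $s=11/4$. For the fluid, this is applied on $\mathcal A(\Omega_F,t)$. The bounds are uniform in $t$ by continuity and compactness.

In both parts we first add a large multiple of the $L^2$ product to the bilinear form, to make it coercive, and compensate in $\sff$. This is allowed because $\|\cdot\|_\Y\ltt\|\cdot\|_1$.

(i) Choose near minimizers $\sG',\sff',\psi'$. Let $\Theta'\in V^S$ solve the continuous problem with these data and with $\Theta'=\psi'$ on $\Gamma$. Then $\|\Theta'\|_{11/4}\ltt Z$. Its traction on $\Gamma$, namely $\lambda=(W''(\nabla\eta)\nabla\Theta'+\sG')n_S$, satisfies $\|\lambda\|_{5/4,\Gamma}\ltt Z$.

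The trace of $\Theta-I_h\Theta'$ is that of $\psi-I_h\psi'$, so it has a discrete extension of $H^1$ norm at most $Ch^{7/4}Z$. The discarded parts of the data have norm at most $Ch^{7/4}Z$ in $(H^1)'$. C\'ea's argument gives $\|\Theta-\Theta'\|_1\ltt h^{7/4}Z$, and hence $\tn\Theta_S\ltt Z$. Green's formula for $\Theta'$ gives the bound for $\mathcal L(\zeta)-(\lambda,\zeta)_\Gamma$. The same proof, applied to the Dirichlet problem for the Laplacian in $\Omega_F$, gives the bound for $\cH_h$.

(ii) Let $Z$ denote the right-hand side of the asserted estimate. Let $(U',\pi')$ solve the continuous problem with data $\sG',\sG_0',\sff',\lambda$ and with $\ell=0$. Then $\|U'\|_{11/4}+\|\pi'\|_{7/4}\ltt Z$. The discrete inf-sup condition for $b_F(\omega;\cdot,\cdot)$ was proved in Step 2. The error estimate for mixed methods with perturbed data~\cite[Chapter 5]{BBF} therefore gives $\|U-U'\|_1+\|\pi-\pi'\|_0\ltt h^{7/4}Z$. The claim follows from Lemma~\ref{calc}(iii).
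\end{proof}

\begin{remark}
A Robin term $\alpha(v-\hat u,\varphi)_\Gamma$ with any fixed $\alpha\ge0$ may be added to the left-hand side of~\eqref{fluid}. It is nonnegative in the solvability argument, and it changes $\cS$ by a form that obeys the bound of Lemma~\ref{interface}. Hence Theorem~\ref{stab} and Theorem~\ref{main}(a) remain valid. In contrast to~\cite{SB}, this term multiplies a quantity of size $\mathcal O(\tau^k)$, and it is not needed for stability.
\end{remark}

\begin{remark}
An energy inequality valid for every time step can be enforced by a simple safeguard, in the spirit of relaxation Runge--Kutta methods~\cite{Ran}. Suppose that $\partial\Omega_F\setminus\Gamma\subset\Gamma_D$, that $f$ is a smooth body force, and that $W$ is defined on all matrices. Let
\[
\mathcal B^n=\Big[\tfrac12(\hat\varrho u_h,u_h)+\int_{\Omega_S}W(\nabla\eta_h)\Big]^n_k+\tau\sum_{m=1}^n\sum_ib_i\big[a_F(\hat\omega;u_h,u_h)-\langle f,u_h\rangle\big]^m_i ,
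\]
and fix $\eps_0>0$. Before updating $\eta_h^n$, multiply $u_h^n$ by the largest factor in $[0,1]$ for which $\mathcal B^n\le\mathcal B^0+\eps_0$. By induction the factor $0$ always qualifies. So the inequality holds for all $\tau$ and $h$, as long as the sub-problems are solvable and $\hat J>0$. Under the assumptions of Theorem~\ref{main}, the error estimate and the energy identity of the exact solution give $\mathcal B^n-\mathcal B^0=\mathcal O(\tau^k+h^r)$ for the unmodified scheme. The safeguard is therefore inactive for small $\tau$ and $h$.
\end{remark}

\section{Conclusions}

We have shown that sub-iterations are not needed for high-order accuracy in the interaction between an incompressible fluid and a thick structure. One fluid solve and two structure solves per step give any prescribed order in time, together with optimal order in space in the energy norm. The result covers the Navier--Stokes equations in an unknown moving domain, hyperelastic structures and all density ratios. On smooth domains, $\tau$ and $h$ may be chosen independently. The scheme has no Robin parameter, and it satisfies the kinematic coupling condition exactly.

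The analysis has limitations. It assumes a smooth solution, accurate starting values and exactly fitted meshes. The interface is closed, so the corners of a channel with clamped ends are not covered. We do not estimate the pressure or the $L^\infty(0,T;H^1)$ error of the fluid velocity at the optimal order, as is done for a first-order monolithic scheme in~\cite{LRS}. Finally, the threshold $\tau_0$ and the constants depend on $k$ and on the physical parameters. The proof relies on viscosity, and the threshold it provides becomes small for stiff structures in weakly viscous fluids. We have not tested the scheme numerically. A Robin term matched to the impedance of the structure may enlarge the usable range of time steps, and this remains to be studied.

\end{document}
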